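\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\SD}{{\mathcal D}}
\newcommand{\SE}{{\mathcal E}}
\newcommand{\SQ}{{\mathcal Q}}
\newcommand{\SM}{{\mathcal M}}

\begin{document}

\title[Adjacent approximate squares and fiber sequences]{Adjacent approximate squares and the bi-Lipschitz invariance of fiber sequences of Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Rao, Xu and Zhang states that, outside a small class, bi-Lipschitz equivalent Bedford-McMullen carpets on the same grid have the same fiber sequence up to a permutation. We give a short, self-contained proof. It is based on one sum over pairs of adjacent approximate squares, and it needs neither point-wise doubling indices nor multifractal analysis. We also show that the original statement fails for certain products of an interval and a Cantor set, and we determine exactly the pairs for which it fails.
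\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A measure $\mu$ is \emph{doubling} if $\mu(B_{2r}(z))/\mu(B_r(z))$ is bounded over all radii $r>0$ and all points $z$ of its support. Rao, Xu and Zhang \cite{RXZ} discovered that the way in which this property fails carries information about the bi-Lipschitz class of a self-affine carpet. They extracted the information point by point. In this paper we obtain it by summing over the whole carpet, which reduces the matter to a finite count.

Fix integers $n>m\ge2$ and put $\sigma=\log m/\log n$. A non-empty set $\SD\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ determines the \emph{Bedford-McMullen carpet} (BM-carpet) \cite{Bed84,M84}
$$
E=K(n,m,\SD)=\Big\{\Big(\sum_{i\ge1}x_in^{-i},\ \sum_{i\ge1}y_im^{-i}\Big);\ (x_i,y_i)\in\SD\text{ for all }i\Big\}.
$$
The sequence $(x_i,y_i)_{i\ge1}$ is a \emph{coding} of the point it represents. Choosing its terms independently and uniformly in $\SD$ gives the \emph{uniform Bernoulli measure} $\mu_E$. The numbers
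$$a_j=\#\{i;\ (i,j)\in\SD\},\qquad 0\le j\le m-1,$$
form the \emph{fiber sequence}. Row $j$ is \emph{vacant} if $a_j=0$ and \emph{full} if $a_j=n$. The carpet is of \emph{doubling} or \emph{non-doubling type} according as $\mu_E$ is doubling or not. By Li, Wei and Wen \cite{LWW16} (see also Remark \ref{rem:LWW}), it is of non-doubling type exactly when
\begin{equation}\label{eq:ND}
a_0a_{m-1}>0,\qquad a_0\ne a_{m-1},\qquad a_ja_{j+1}>0\ \text{ for some }j.
\end{equation}

Let $F=K(n,m,\SD')$ be a second carpet, whose data are marked with a prime. We write $E\sim F$ if there is a bi-Lipschitz bijection from $E$ to $F$.

The classification of BM-carpets under $\sim$ was begun by Li, Li and Miao \cite{LLM13}. Among totally disconnected carpets, Miao, Xi and Xiong \cite{MXX17} showed that having a vacant row is an invariant, and Rao, Yang and Zhang \cite{RYZ} showed that the multifractal spectrum of $\mu_E$ is one. The latter result was extended to general carpets by Banaji and Kolossv\'ary \cite{BK} and by Huang, Rao, Wen and Xu \cite{HRWX}. The spectrum determines the fiber sequence only up to a rescaling, so the problem is to show that the scale factor is $1$.

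Our first theorem is \cite[Theorem 1.4]{RXZ}.

\begin{thm}\label{thm:fiber}
Let $E=K(n,m,\SD)$ be of non-doubling type and let $F=K(n,m,\SD')\sim E$. Then $F$ is of non-doubling type, and

(i) the fiber sequences of $E$ and $F$ agree up to a permutation;

(ii) $\{a_0,a_{m-1}\}=\{a_0',a_{m-1}'\}$.
\end{thm}

As in \cite{RXZ}, a carpet $K(n,m,\SD)$ belongs to $\SM_{t,v,d,r}(n,m)$ if it is totally disconnected, has a vacant row, is of doubling type, and $\sigma$ is rational. The final result of that paper, \cite[Theorem 1.5]{RXZ}, asserts conclusion (i) for all equivalent carpets outside this class. That assertion needs a correction.

\begin{example}\label{ex}
Let $C$ be the middle-third Cantor set. The carpets
\begin{align*}
K(9,3,\{0,\dots,8\}\times\{0,2\})&=[0,1]\times C,\\
K(9,3,\{0,2,6,8\}\times\{0,1,2\})&=C\times[0,1]
\end{align*}
are isometric, and neither is totally disconnected. Their fiber sequences are $(9,0,9)$ and $(4,4,4)$. In particular, having a vacant row is not a Lipschitz invariant of general BM-carpets, although it is used as one in \cite{RXZ}.
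\end{example}

Call two carpets a \emph{transposed pair} if one has the form $[0,1]\times C$ with $C\ne[0,1]$ and the other has the form $C'\times[0,1]$. The next theorem proves the assertion of \cite[Theorem 1.5]{RXZ} in every case in which it is true.

\begin{thm}\label{thm:best}
Let $E=K(n,m,\SD)$ and $F=K(n,m,\SD')$ lie outside $\SM_{t,v,d,r}(n,m)$, and suppose $E\sim F$. Then their fiber sequences agree up to a permutation if and only if $E$ and $F$ are not a transposed pair.
\end{thm}

The proof in \cite{RXZ} evaluates three point-wise doubling indices, one of them by an almost sure law for run lengths. It then combines them with three earlier theorems: the equivalence of $\mu_E$ and $\mu_F\circ f$ for a bi-Lipschitz map $f$ \cite{HRWX,RYZ}; the description of carpets with equal multifractal spectra \cite{RYZ,BK}; and \cite[Theorem 1.4]{RYZ} for irrational $\sigma$. We assume none of these results. We consider instead the sum
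\begin{equation}\label{eq:Z}
Z_k(t,q)=\sum_{P\cap Q\ne\emptyset}w(P)^t\Big(\frac{w(P)}{w(Q)}\Big)^q,\qquad t,q\ge0,
\end{equation}
over ordered pairs of approximate squares of rank $k$, where $w$ denotes their mass. Its growth rate is a Lipschitz invariant and is easy to compute. The value $q=0$ gives the fiber sequence up to scale. In the non-doubling case and for large $q$, the sum is governed by the most unbalanced pairs. There are about $(\#\SD)^k$ of them, and this fixes the scale.

\begin{remark}
Several ingredients come from earlier work. Recovering mass from covering numbers, as in Lemma \ref{lem:link}, is the idea of \cite{RYZ,HRWX}. The effect of a final run of zeros (Lemma \ref{lem:adjacent}) and the choice of a point in Lemma \ref{lem:deep} both appear in \cite[Section 3]{RXZ}. For $q=0$, the sum \eqref{eq:Z} is essentially the usual multifractal moment sum (see \cite{King,Kol}), and two-point moments are familiar from the physics literature \cite{CD87}. Corollary \ref{cor:scale} is known \cite{RYZ,BK}. Lemma \ref{lem:irr} is essentially \cite[Theorem 1.4]{RYZ}, and we reprove it with the maximal ratio argument of \cite{CP88,FM92,RYZ}. The contributions here are the use of \eqref{eq:Z} as an invariant and the determination of the exceptional pairs. We do not revisit the results of \cite{RXZ} on the indices themselves or on the vertical separation condition.
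\end{remark}

Section \ref{sec:squares} collects elementary facts on approximate squares, and Section \ref{sec:sum} studies $Z_k$. Theorem \ref{thm:fiber} follows in Section \ref{sec:fiber}. Carpets of doubling type are treated in Section \ref{sec:doubling}, and Theorem \ref{thm:best} is proved in Section \ref{sec:best}.

\section{\textbf{Weights of approximate squares}}\label{sec:squares}

Put $N=\#\SD$, $\SE=\{j;\ a_j>0\}$ and $s=\#\SE$. A reflection reverses the fiber sequence, so we may assume that $a_0\ge a_{m-1}$ and $a_0'\ge a_{m-1}'$. Set
$$
\kappa=\begin{cases}a_0/a_{m-1}&\text{if \eqref{eq:ND} holds},\\ 1&\text{otherwise}.\end{cases}
$$
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the carpets, on the bi-Lipschitz map, and on $t,q$. They never depend on the rank or on the squares.

Let $\ell=\ell(k)=\lfloor k/\sigma\rfloor$, so that $n^{-k}\le m^{-\ell}<mn^{-k}$. Digits $(x_1,y_1),\dots,(x_k,y_k)\in\SD$ and $y_{k+1},\dots,y_\ell\in\SE$ determine the closed rectangle
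$$
Q=\Big(\sum_{i\le k}x_in^{-i},\ \sum_{i\le\ell}y_im^{-i}\Big)+[0,n^{-k}]\times[0,m^{-\ell}].
$$
We call it an \emph{approximate square} of rank $k$, or simply a \emph{square}, and we write $\SQ_k$ for the set of these. The \emph{tail} of $Q$ is the word $y_{k+1}\dots y_\ell$, and its \emph{weight} is
$$
w(Q)=N^{-\ell}\prod_{i=k+1}^{\ell}a_{y_i}.
$$
This is the probability that a random coding begins with the digits of $Q$. The following facts are immediate.

\begin{itemize}
\item[(Q1)] The squares of rank $k$ cover $E$, and each of them meets $E$. They are cells of a grid, so each meets at most nine of them, and two disjoint ones are at distance at least $n^{-k}$.
\item[(Q2)] A square $P\in\SQ_{k+1}$ lies in exactly one $Q\in\SQ_k$. The ratio $w(P)/w(Q)$ is at most $1$ and belongs to a finite set independent of $k$.
\item[(Q3)] If $K=\ell(k)$, then $Q\in\SQ_k$ contains exactly $w(Q)\,\#\SQ_K$ squares of rank $K$.
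\end{itemize}

\begin{lemma}\label{lem:adjacent}
(i) If $P,Q\in\SQ_k$ intersect and the tail of $P$ ends with exactly $h$ zeros, then $w(P)/w(Q)\le n\kappa^h$.

(ii) Let $\kappa=1$ and $R>0$. Then $w(P)/w(Q)$ takes only finitely many values as $k$ varies and $P,Q\in\SQ_k$ satisfy $\dist(P,Q)\le Rn^{-k}$.
\end{lemma}

\begin{proof}
Suppose $P$ and $Q$ intersect. If their words $y_1\dots y_\ell$ are equal, so are their weights. Otherwise the words are
$$u\,j\,(m-1)^g\qquad\text{and}\qquad u\,(j+1)\,0^g$$
in some order. Then $a_ja_{j+1}>0$. If $g>0$, we also have $a_0a_{m-1}>0$, and hence $a_0/a_{m-1}=\kappa$. So the weight of the upper square divided by that of the lower one is $\kappa^g a_{j+1}/a_j$ if $g<\ell-k$, and $\kappa^{\ell-k}$ otherwise. This proves (i), and it proves (ii) for intersecting squares.

For the rest of (ii), fix an integer $c$ with $n^c>R$. For $k\ge c$, the squares of rank $k-c$ containing $P$ and $Q$ intersect by (Q1), and (Q2) completes the proof.
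\end{proof}

\begin{lemma}\label{lem:deep}
Every $Q\in\SQ_k$ contains a point $z\in E$ such that all squares of rank $k$ meeting the open ball $B_{m^{-2}n^{-k}}(z)$ have weight $w(Q)$.
\end{lemma}

\begin{proof}
If $s=1$, all squares of rank $k$ have the same weight. Otherwise extend the digits of $Q$ to a coding with $y_{\ell+1}\ne y_{\ell+2}$. The resulting point is at distance at least $m^{-\ell-2}\ge m^{-2}n^{-k}$ from the two horizontal lines bounding $Q$. So every square of rank $k$ meeting the ball has the same tail as $Q$.
\end{proof}

\begin{remark}\label{rem:LWW}
These lemmas also verify the criterion \eqref{eq:ND}. If $\kappa=1$, then (Q2) and Lemma \ref{lem:adjacent}(ii) give $\mu_E(B_r(z))\asymp w(Q)$ whenever $z\in Q\cap E$, $Q\in\SQ_k$ and $r\asymp n^{-k}$. So $\mu_E$ is doubling. If $\kappa>1$, take $j$ as in \eqref{eq:ND} and two squares $P,Q$ with the same first $k$ digits and with tails
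\begin{equation}\label{eq:extreme}
(j+1)\,0^{\ell-k-1}\qquad\text{and}\qquad j\,(m-1)^{\ell-k-1}.
\end{equation}
They intersect, and $w(P)/w(Q)\asymp\kappa^{\ell-k}\to\infty$. Around the point $z\in Q$ of Lemma \ref{lem:deep}, the ball of radius $m^{-2}n^{-k}$ has measure $O(w(Q))$, while the ball of radius $4mn^{-k}$ contains $P$. So $\mu_E$ is not doubling.
\end{remark}

\section{\textbf{A sum over adjacent squares}}\label{sec:sum}

For $t,q\ge0$, with the convention $0^0=1$, put
$$
A(t)=\sum_{j\in\SE}a_j^t,\qquad \Lambda(t,q)=\max\{A(t),\ a_0^t\kappa^q\}.
$$
Note that $\Lambda(t,q)=A(t)$ if $\kappa=1$ or $q=0$. The sum \eqref{eq:Z} includes the pairs with $P=Q$.

\begin{lemma}\label{lem:growth}
$\displaystyle\lim_{k\to\infty}Z_k(t,q)^{1/\ell(k)}=N^{\sigma-t}\Lambda(t,q)^{1-\sigma}$.
\end{lemma}

\begin{proof}
Let $L=\ell-k\ge1$. Each word of $\SE^L$ is the tail of exactly $N^k$ squares. Group the squares $P$ by the number $h$ of zeros ending their tails. By (Q1) and Lemma \ref{lem:adjacent}(i),
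$$
Z_k\le 9n^qN^{k-t\ell}\sum_{h=0}^LA(t)^{L-h}(a_0^t\kappa^q)^h\lesssim (L+1)N^{k-t\ell}\Lambda(t,q)^L.
$$
Conversely, the pairs with $P=Q$ contribute $N^{k-t\ell}A(t)^L$. If $\kappa>1$, the $N^k$ pairs with tails \eqref{eq:extreme} contribute $\asymp N^{k-t\ell}(a_0^t\kappa^q)^L$. Hence $Z_k\gtrsim N^{k-t\ell}\Lambda(t,q)^L$. Since $k/\ell\to\sigma$, the lemma follows.
\end{proof}

From now on $f:E\to F$ is a bi-Lipschitz bijection.

\begin{defi}
Squares $Q\in\SQ_k$ and $Q'\in\SQ_k'$ are \emph{linked} if $f(z)\in Q'$ for some $z\in Q\cap E$.
\end{defi}

By (Q1), each square of either carpet is linked to at least one and at most $D$ squares of the other, where $D$ does not depend on $k$. In particular $\#\SQ_k'\le D\,\#\SQ_k$.

\begin{lemma}\label{lem:link}
Every $Q\in\SQ_k$ is linked to squares $Q^-,Q^+\in\SQ_k'$ with
$$w(Q^-)\lesssim w(Q)\lesssim w(Q^+).$$
\end{lemma}

\begin{proof}
Let $Q^+$ have the largest weight among the squares linked to $Q$, and let $K=\ell(k)$. Each square of rank $K$ inside $Q$ is linked to a square of rank $K$ of $F$, and the latter lies in a square of rank $k$ linked to $Q$. So (Q3) gives
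$$
w(Q)\,\#\SQ_K\le D\sum_{Q'\text{ linked to }Q}w(Q')\,\#\SQ_K'\le D^3\,w(Q^+)\,\#\SQ_K.
$$

Next, let $z\in Q$ be the point of Lemma \ref{lem:deep}, and let $P'\in\SQ'_{k+c}$ contain $f(z)$. The inequality just proved, applied to $f^{-1}$, gives a square $P\in\SQ_{k+c}$ linked to $P'$ with $w(P')\lesssim w(P)$. This square is at distance $O(n^{-k-c})$ from $z$, so it meets $B_{m^{-2}n^{-k}}(z)$ if the constant $c$ is large enough. Then $P$ lies in a square of rank $k$ and weight $w(Q)$, so $w(P)\le w(Q)$. Let $Q^-\in\SQ_k'$ contain $P'$. It is linked to $Q$, and $w(Q^-)\asymp w(P')\lesssim w(Q)$ by (Q2).
\end{proof}

\begin{thm}\label{thm:inv}
Suppose $E\sim F$, and put $\lambda=(N/N')^{1/(1-\sigma)}$. Then
\begin{equation}\label{eq:inv}
\Lambda(t,q)=\lambda^{t-\sigma}\Lambda'(t,q)\qquad\text{for all }t,q\ge0.
\end{equation}
\end{thm}

\begin{proof}
If $P,Q\in\SQ_k$ intersect, then $\dist(P^+,Q^-)\lesssim n^{-k}$. By (Q1) there is a constant $c$ such that the squares $\widehat P\supset P^+$ and $\widehat Q\supset Q^-$ of rank $k-c$ intersect. By Lemma \ref{lem:link} and (Q2),
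$$
\frac{w(P)^{t+q}}{w(Q)^q}\lesssim\frac{w(\widehat P)^{t+q}}{w(\widehat Q)^q}.
$$
Each pair $(\widehat P,\widehat Q)$ arises from a bounded number of pairs $(P,Q)$. Therefore $Z_k\lesssim Z'_{k-c}$, and Lemma \ref{lem:growth} gives
$$N^{\sigma-t}\Lambda(t,q)^{1-\sigma}\le (N')^{\sigma-t}\Lambda'(t,q)^{1-\sigma}.$$
By symmetry equality holds, which is \eqref{eq:inv}.
\end{proof}

\begin{cor}\label{cor:scale}
We have $s'=\lambda^\sigma s$ and $\{a_j;\ j\in\SE\}=\{\lambda a_j';\ j\in\SE'\}$. If $\lambda=1$, the fiber sequences agree up to a permutation.
\end{cor}

\begin{proof}
For $q=0$, identity \eqref{eq:inv} reads $\lambda^\sigma\sum_{j\in\SE}a_j^t=\sum_{j\in\SE'}(\lambda a_j')^t$. The functions $t\mapsto b^t$, $b>0$, are linearly independent on $[0,\infty)$. Hence
$$\lambda^\sigma\,\#\{j;\ a_j=b\}=\#\{j;\ \lambda a_j'=b\}\qquad\text{for every }b>0.$$
All three assertions follow, the last because both sequences have length $m$.
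\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:fiber}}}\label{sec:fiber}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fiber}}]
Here $\kappa>1$. For $t=0$, identity \eqref{eq:inv} reads
$$\max\{s,\kappa^q\}=\lambda^{-\sigma}\max\{s',(\kappa')^q\}.$$
The left side is unbounded in $q$, so $\kappa'>1$ and $F$ is of non-doubling type. For all large $q$ we then have $\kappa^q=\lambda^{-\sigma}(\kappa')^q$. This forces $\kappa=\kappa'$ and $\lambda=1$, and (i) follows from Corollary \ref{cor:scale}. Taking $t=1$ and $q$ large in \eqref{eq:inv} gives $a_0=a_0'$. Finally $a_{m-1}=a_0/\kappa=a_0'/\kappa'=a_{m-1}'$, which proves (ii).
\end{proof}

\section{\textbf{Carpets of doubling type}}\label{sec:doubling}

Throughout this section $\kappa=\kappa'=1$. The squares linked to a given $Q\in\SQ_k$ are within distance $O(n^{-k})$ of one another. So Lemmas \ref{lem:adjacent}(ii) and \ref{lem:link} give
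\begin{equation}\label{eq:comp}
w(Q)\asymp w(Q')\qquad\text{whenever $Q$ and $Q'$ are linked}.
\end{equation}

A \emph{$k$-chain} is a finite sequence of points in which consecutive points are at distance less than $n^{-k}$. The \emph{width} and \emph{height} of a set are the diameters of its projections to the horizontal and vertical axes. The following estimates are of a standard kind; compare \cite{MXX17,RYZ}.

\begin{lemma}\label{lem:chain}
Let $k\ge2$, and consider a $k$-chain in a BM-carpet.

(i) If the carpet has a vacant row, the chain has height at most $m^2n^{-k}$.

(ii) If the carpet has no full row and the chain has height less than $m^{-k}$, the chain has width at most $n^{2-k}$.
\end{lemma}

\begin{proof}
(i) Let row $j$ be vacant. The ordinates of the chain avoid all open $m$-adic intervals of rank $\ell$ whose address ends in $j$. These intervals have length $m^{-\ell}\ge n^{-k}$, so the chain cannot cross one. They recur with period $m^{1-\ell}<m^2n^{-k}$.

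(ii) The ordinates meet at most two closed $m$-adic intervals of rank $k$, with addresses $u$ and $v$ (possibly equal). Choose $i,i'\in\{0,\dots,n-1\}$ such that $(i,u_{k-1})$ and $(i',v_k)$ are not digits of the carpet. Then the abscissas avoid all open $n$-adic intervals of rank $k$ whose address ends in $ii'$. These have length $n^{-k}$ and recur with period $n^{2-k}$.
\end{proof}

\begin{lemma}\label{lem:irr}
Suppose $E$ has a vacant row and no full row. Then $E$ is totally disconnected. If moreover $\sigma$ is irrational, then $\lambda=1$.
\end{lemma}

\begin{proof}
We consider only ranks $k\ge2$ so large that $m^2n^{-k}<m^{-k}$. Divide $E$ into \emph{clusters} of rank $k$, two points being in the same cluster if a $k$-chain in $E$ joins them. These partitions are finite and nested. Distinct clusters of rank $k$ are at distance at least $n^{-k}$, and by Lemma \ref{lem:chain} each has diameter $O(n^{-k})$. In particular $E$ is totally disconnected.

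Let $U$ be a cluster of rank $k$. Both $U$ and $f(U)$ have diameter $O(n^{-k})$ and are at distance $\gtrsim n^{-k}$ from the rest of their carpets. So, for a suitable constant $c$, the measure of each is the total weight of the squares of rank $k+c$ that meet it, and the number of these squares is bounded. By (Q2) and Lemma \ref{lem:adjacent}(ii), there is a finite set $\Gamma\subset(0,\infty)$, independent of $k$ and $U$, such that
\begin{equation}\label{eq:finite}
\frac{\mu_E(U)}{w(Q)}\in\Gamma\qquad\text{and}\qquad\frac{\mu_F(f(U))}{w(Q')}\in\Gamma
\end{equation}
whenever $Q\in\SQ_k$ meets $U$ and $Q'\in\SQ_k'$ meets $f(U)$.

Put $\rho(U)=\mu_F(f(U))/\mu_E(U)$. By \eqref{eq:comp} and \eqref{eq:finite}, $\rho$ is bounded. By \eqref{eq:finite} and (Q2), $\rho(V)/\rho(U)$ takes finitely many values as $U$ runs over all clusters and $V\subset U$ over the clusters of the next rank. So there is $\eta>1$ such that $\rho(V)>\rho(U)$ implies $\rho(V)\ge\eta\rho(U)$.

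Fix $U$ with $\eta\rho(U)>\sup\rho$. Then $\rho(V)\le\rho(U)$ for all clusters $V\subset U$ of the next rank. As $\rho(U)$ is an average of these values with positive coefficients, they all equal $\rho(U)$. By induction, $\rho$ is constant on the clusters inside $U$.

Let $a=\max_ja_j$ and $a'=\max_ja_j'$, so that $a=\lambda a'$. Since $U$ is open in $E$, it contains a point $z$ with a coding that eventually stays in a row with $a$ digits. For large $k$, there is thus a square $Q_k\in\SQ_k$ containing $z$ with $w(Q_k)=a^{\ell-k}N^{-\ell}$. Let $Q_k'\in\SQ_k'$ contain $f(z)$ and have tail $y'_{k+1}\dots y'_\ell$. Since $N/N'=\lambda^{1-\sigma}$,
$$
\frac{w(Q_k')}{w(Q_k)}=\theta_k\,\lambda^{k-\sigma\ell(k)},\qquad\text{where }\ \theta_k=\prod_{i=k+1}^{\ell}\frac{a'_{y'_i}}{a'}.
$$
The left side takes finitely many values, by \eqref{eq:finite} and the constancy of $\rho$. As $0\le k-\sigma\ell(k)<1$, the numbers $\theta_k$ are bounded away from $0$. Their factors come from a finite subset of $(0,1]$, so only a bounded number of factors differ from $1$, and $\theta_k$ takes finitely many values. Hence so does $\lambda^{k-\sigma\ell(k)}$. If $\sigma$ is irrational, the exponents $k-\sigma\ell(k)$ are pairwise distinct, and therefore $\lambda=1$.
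\end{proof}

The last lemma deals with the situation of Example \ref{ex}. All segments in its proof have positive length.

\begin{lemma}\label{lem:product}
If $E$ has a full row and $F$ has none, then $E=[0,1]\times C$ and $F=C'\times[0,1]$ for some sets $C$ and $C'$.
\end{lemma}

\begin{proof}
First, $f$ maps each horizontal segment $I\subset E$ onto a vertical segment. Indeed, cut $I$ into $O(m^k)$ segments whose images have diameter less than $m^{-k}$. These images are connected, so each has width at most $n^{2-k}$ by Lemma \ref{lem:chain}(ii). Thus $f(I)$ has width $O((m/n)^k)$ for every $k$.

Second, let $J\subset F$ be a vertical segment and let $k$ be large. The ordinates of $J$ cover an $m$-adic interval of rank $k$. Choosing an ordinate interior to a suitable subinterval, we see that
\begin{equation}\label{eq:words}
\parbox{0.8\textwidth}{every finite word over $\{0,\dots,m-1\}$ occurs as $y_{k+1}y_{k+2}\dots$ in a coding of some point of $J$.}
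\end{equation}

Let row $j$ of $E$ be full, and take $I=[0,1]\times\{j/(m-1)\}\subset E$. This segment is covered by squares of rank $k$ with tail $j^{\ell-k}$, all of the same weight. By \eqref{eq:comp}, the squares of rank $k$ meeting $f(I)$ have comparable weights. By \eqref{eq:words}, $F$ has no vacant row, and these squares have all possible tails. So $(\max_i a_i'/\min_i a_i')^{\ell-k}$ is bounded, and all $a_i'$ are equal. By Corollary \ref{cor:scale}, every non-vacant row of $E$ is full. That is, $E=[0,1]\times C$.

Consequently every point of $F$ lies on a vertical segment in $F$. If $\SD'$ is contained in one column, we are done, since $F$ has no vacant row. Otherwise take a point of $F$ with a periodic coding that runs through all of $\SD'$. Its abscissa has a unique base-$n$ expansion $x_1x_2\dots$. Applying \eqref{eq:words} to a vertical segment through this point, we get $(x_i,y)\in\SD'$ for all large $i$ and all $y\in\{0,\dots,m-1\}$. So $\SD'$ is a union of complete columns, and $F=C'\times[0,1]$.
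\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:best}}}\label{sec:best}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:best}}]
In a transposed pair exactly one carpet has a vacant row, so the fiber sequences do not agree up to a permutation.

Conversely, suppose that they do not agree up to a permutation. By Theorem \ref{thm:fiber}, both carpets are of doubling type. By Corollary \ref{cor:scale} we have $\lambda\ne1$, and after exchanging $E$ and $F$ if necessary, $\lambda>1$. The same corollary gives
$$
s=\lambda^{-\sigma}s'<m\qquad\text{and}\qquad\max_ja_j'=\lambda^{-1}\max_ja_j<n.
$$
So $E$ has a vacant row and $F$ has no full row.

If $E$ had no full row, it would be totally disconnected by Lemma \ref{lem:irr}. Since $E\notin\SM_{t,v,d,r}(n,m)$, the number $\sigma$ would be irrational, and the same lemma would give $\lambda=1$. Hence $E$ has a full row. By Lemma \ref{lem:product}, $E=[0,1]\times C$ and $F=C'\times[0,1]$. Moreover $C\ne[0,1]$, because $E$ has a vacant row. Thus $E$ and $F$ are a transposed pair.
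\end{proof}

\end{document}
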